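\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\date{}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.2cm}

\centerline{{\Large\bf A short proof of uniqueness for infinite-dimensional}}

\vskip .1in

\centerline{{\Large\bf continuity and Fokker--Planck--Kolmogorov equations}}

\vskip 0.3in

{\small
\noindent
{\bf Abstract.}
We give a short proof of the two uniqueness theorems of Bogachev, Da Prato,
R\"ockner and Shaposhnikov for probability solutions to
Fokker--Planck--Kolmogorov equations on $\R^\infty$. One theorem concerns
nondegenerate diffusion matrices, the other allows them to degenerate or vanish.
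Both are derived from one pointwise inequality for the functions $\log(1\pm f)$,
where $f$ solves a finite-dimensional backward equation. Neither an energy
estimate nor a Bernstein-type computation is needed. The theorems are obtained in
their original generality, and one integrability assumption in each of them
turns out to be superfluous.
}

\vskip 0.2in

\noindent
{\bf Mathematics Subject Classification} \ 35Q84, 35A02, 60H15, 60J60

\noindent
Running head: A short proof of uniqueness

\section*{Introduction}

This note deals with probability solutions to the Cauchy problem for the
Fokker--Planck--Kolmogorov equation $\partial_t\mu=L^{*}\mu$ on
$\R^\infty\times(0,T_0)$, where the operator
$$
L\varphi=\sum_{i,j}a^{ij}\partial_{x_i}\partial_{x_j}\varphi
+\sum_i B^i\partial_{x_i}\varphi
$$
acts on functions of finitely many coordinates. Equations of this kind govern the
laws of solutions to stochastic partial differential equations, and the choice
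$a^{ij}=0$ gives the continuity equation. A systematic account of the subject is
given in \cite{BKRS}; for uniqueness on Hilbert spaces see \cite{BDR10},
\cite{BDR11} and \cite{DFR}. Bogachev, Da Prato, R\"ockner and Shaposhnikov
\cite{BDRS} proved that a convex class of probability solutions has at most one
element if the drift can be suitably approximated, in the mean with respect to each
member of the class, by smooth finite-dimensional drifts $b$. Their result
consists of two theorems, \cite[Theorem~2.3]{BDRS} for nondegenerate diffusion
matrices and \cite[Theorem~2.5]{BDRS} for possibly degenerate ones. Our aim is to
prove both more simply. The existence results of \cite{BDRS} are not discussed here.

There are two sections. Section~1 contains the definitions, a lemma on test
functions and the two classical facts about the backward equation that we use.
In Section~2 we state the two theorems (Theorems~\ref{th1} and~\ref{th2}) and
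deduce them from a single inequality, Lemma~\ref{key}.

The proofs in \cite{BDRS} follow an approximative version of Holmgren's method.
The difference of two solutions is tested with a solution $f$ of the backward
equation with drift $b$, which leaves the error $\langle B-b,\nabla f\rangle$.
In the nondegenerate case $\nabla f$ is then controlled by an energy estimate.
In the degenerate case it is controlled by Bernstein's method, which there involves
estimates of the terms with second derivatives of $f$, a trace inequality and a
weighted maximum principle. The same scheme is applied to nonlinear equations in
\cite{MRS}.

We keep from \cite{BDRS} the backward equation, the passage to the midpoint of two
solutions and the device of slowing down the coefficients by a cut-off function.
However, we test one solution with $\log(1+f)$ and the other with $\log(1-f)$.
The sum of these functions is nonpositive, and each of them satisfies
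$$
\partial_s v+Lv=\langle B-b,\nabla v\rangle-\langle A\nabla v,\nabla v\rangle,
\qquad A=(a^{ij}).
$$
If $A$ is invertible, the right-hand side is at most $|A^{-1/2}(B-b)|^2/4$, so the
first theorem requires no information about $\nabla f$. The negative term also
absorbs the error of localization, so it is enough to solve the backward equation
in a ball. The second theorem still needs a bound on $\nabla f$, and we obtain it by
applying the Cauchy inequality to two supermartingales. Thus, unlike \cite{BDRS},
we use It\^o's formula, but only for a stochastic equation in $\R^N$ with smooth
compactly supported coefficients.

These tools are known in other contexts. The logarithm of a solution of the
backward equation is used to prove log-Harnack inequalities, see \cite{RW}, and
entropy bounds for solutions with different drifts were obtained in \cite{BRS}. The
functional $\Phi_t$ below comes from the variational formula for the
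Jensen--Shannon divergence, familiar from \cite{G}. Bounds on the derivative of a
stochastic flow through exponential moments and Lyapunov functions appear in
\cite{Li} and \cite{CHJ}.

\section{Framework and preliminaries}

Fix $T_0>0$ and Borel functions $a^{ij}$, $B^i$ on $\R^\infty\times(0,T_0)$. Put
$$
A_N=(a^{ij})_{i,j\le N},\qquad B_N=(B^1,\ldots,B^N),\qquad P_Nx=(x_1,\ldots,x_N).
$$
Throughout we assume that each $a^{ij}$ is bounded and depends only on
$t,x_1,\ldots,x_{\max\{i,j\}}$, and that each $A_N$ is symmetric and nonnegative.
This is a part of the hypotheses of both theorems in \cite{BDRS}. We write
$\sigma_N=\sqrt{A_N}$.

A function on $\R^N$ is identified with its composition with $P_N$. The class
$C^{2,1}$ consists of the functions with two continuous derivatives in $x$ and one
in time. The subscript $0$ means compact support and the subscript $b$ means
boundedness of the derivatives in question. We denote by $\partial_h$ the derivative
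in $x$ along a vector $h$ and by $\|\cdot\|$ the Hilbert--Schmidt norm of a matrix.
For a mapping $b\colon\R^N\times[0,T_0]\to\R^N$ we set
$$
L_{a,b}\varphi={\rm tr}\,(A_ND^2\varphi)+\langle b,\nabla\varphi\rangle ,
$$
so that $L\varphi=L_{a,b}\varphi+\langle B_N-b,\nabla\varphi\rangle$ for functions
$\varphi$ on $\R^N$. Finally, let
$$
\mathcal{C}_{N,t}=C(\R^N\times[0,t])\cap C^{2,1}(\R^N\times(0,t)).
$$

Let $\nu$ be a Borel probability measure on $\R^\infty$. A measure
$\mu=\mu_t(dx)\,dt$, where the $\mu_t$ are Borel probability measures on
$\R^\infty$, is called a {\it probability solution} to the Cauchy problem
\begin{equation}\label{cp}
\partial_t\mu=L^{*}\mu,\qquad \mu|_{t=0}=\nu,
\end{equation}
if all $B^i$ belong to $L^1(\mu)$ and, for all $N$,
$\varphi\in C_0^{2,1}(\R^N\times(0,T_0))$ and $g\in C_0^2(\R^N)$,
$$
\int(\partial_t\varphi+L\varphi)\,d\mu=0,\qquad
\lim_{t\to0}\int g\,d\mu_t=\int g\,d\nu .
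$$

\begin{lemma}\label{test}
For every probability solution $\mu$ there is a set $J_\mu\subset(0,T_0)$ of full
measure with the following property. If $t\in J_\mu$, a function
$F\in\mathcal{C}_{N,t}$ vanishes for $x$ outside some ball, and
$\partial_sF+LF\le H$ for $0<s<t$, where $0\le H\in L^1(\mu)$, then
$$
\int F(x,t)\,\mu_t(dx)\le\int F(x,0)\,\nu(dx)+\int H\,d\mu .
$$
\end{lemma}

\begin{proof}
For each $N$ choose a countable uniformly dense subset of $C_0(\R^N)$, and let
$J_\mu$ be the set of common Lebesgue points of the functions
$s\mapsto\int g\,d\mu_s$ with $g$ in these subsets. By uniform approximation, both
the Lebesgue point property and the initial condition hold for all
$g\in C_0(\R^N)$. Take $\eta_k\in C_0^\infty((0,t))$ with $0\le\eta_k\le1$,
$|\eta_k'|\le2k$ and $\eta_k=1$ on $[1/k,t-1/k]$. The equation with
$\varphi=\eta_kF$ gives
$$
-\int_0^t\eta_k'(s)\int F(x,s)\,\mu_s(dx)\,ds\le\int H\,d\mu .
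$$
Since $F$ is uniformly continuous, the left-hand side tends to
$\int F(x,t)\,\mu_t(dx)-\int F(x,0)\,\nu(dx)$ as $k\to\infty$.
\end{proof}

As in \cite{BDRS}, we take for granted the classical solvability of the backward
equation with bounded regular coefficients. The precise statements are as follows.
In both of them $t\in(0,T_0)$ and $\psi\in C_b^\infty(\R^N)$ is bounded.

\vskip .05in

(K1) Let $A_N$ be uniformly positive definite. Let $A_N$ and a vector field $c$ on
$\R^N\times(0,t)$ be bounded, continuous, and H\"older continuous in $x$ uniformly in
time. Then there is $f\in\mathcal{C}_{N,t}$ with $\partial_sf+L_{a,c}f=0$,
$f(\cdot,t)=\psi$ and $|f|\le\sup|\psi|$. See \cite[Theorem~2.8, Remark~2.9]{KP} for
existence (continuity of $\partial_sf$ follows from the equation) and
\cite[Theorem~3.1.1]{SV} for the bound.

\vskip .05in

(K2) Let a matrix function $S$ and a vector field $c$ be smooth on
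$\R^N\times[0,t]$ and have compact support. Let $W$ be a Wiener process in $\R^N$,
and let $X$ and $Y$ solve on $[s,t]$ the equations
\begin{align*}
dX_\tau&=c(X_\tau,\tau)\,d\tau+\sqrt2\,S(X_\tau,\tau)\,dW_\tau, & X_s&=x,\\
dY_\tau&=(\partial_{Y_\tau}c)(X_\tau,\tau)\,d\tau
+\sqrt2\,(\partial_{Y_\tau}S)(X_\tau,\tau)\,dW_\tau, & Y_s&=h.
\end{align*}
Then $f(x,s)=\E\psi(X_t)$ belongs to $\mathcal{C}_{N,t}$ and
$$
\partial_sf+{\rm tr}\,(SS^{*}D^2f)+\langle c,\nabla f\rangle=0,\qquad
\partial_hf(x,s)=\E\langle\nabla\psi(X_t),Y_t\rangle .
$$
See \cite[Chapter~5, \S\S\,5--6]{F}.

\section{Uniqueness of probability solutions}

We begin with nondegenerate diffusion matrices, for which the assumptions of
\cite{BDRS} are these.

\vskip .05in

(A) Each $A_N$ is continuous, and there are $\gamma_N,\lambda_N>0$ and
$\beta_N\in(0,1]$ such that
$$
\gamma_N I\le A_N(x,t)\le\gamma_N^{-1}I,\qquad
\|A_N(x,t)-A_N(y,t)\|\le\lambda_N|x-y|^{\beta_N}
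$$
for all $x,y\in\R^N$ and $t\in[0,T_0]$.

\vskip .05in

Let $\mathcal{P}_\nu$ be a convex set of probability solutions to (\ref{cp}), each
element $\mu$ of which satisfies the following condition.

\vskip .05in

(B) Given $\varepsilon>0$ and $d\in\mathbb{N}$, one can find $N\ge d$ and a mapping
$b\colon\R^N\times[0,T_0]\to\R^N$ of class $C_b^{2,1}$ with
$$
\int|A_N^{-1/2}(B_N-b)|^2\,d\mu<\varepsilon .
$$

\begin{theorem}[{\cite[Theorem~2.3]{BDRS}}]\label{th1}
Under condition {\rm(A)}, any two elements of $\mathcal{P}_\nu$ coincide.
\end{theorem}

Given two probability solutions $\mu^+$ and $\mu^-$ to (\ref{cp}), we put
$J=J_{\mu^+}\cap J_{\mu^-}$ and
$$
\Phi_t(\psi)=\int\log(1+\psi)\,d\mu_t^++\int\log(1-\psi)\,d\mu_t^- .
$$
In order to prove that $\mu^+=\mu^-$, it suffices to show that
\begin{equation}\label{goal}
\Phi_t(\psi)\le0\quad\hbox{for all $t\in J$, $d\in\mathbb{N}$ and
$\psi\in C_0^\infty(\R^d)$ with $|\psi|\le1/2$.}
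\end{equation}
Indeed, the function $\lambda\mapsto\Phi_t(\lambda\psi)$ on $[-1,1]$ then has a
maximum at zero, so its derivative $\int\psi\,d\mu_t^+-\int\psi\,d\mu_t^-$ at zero
vanishes. Hence $\mu_t^+$ and $\mu_t^-$ have the same finite-dimensional
projections for all $t\in J$.

The next lemma serves both theorems. It will be applied with $r=0$ in the first
and with $w=0$ in the second.

\begin{lemma}\label{key}
Let $t\in J$ and $B_N-b=\sigma_Nw+r$, where $b$ is a Borel vector field on
$\R^N\times[0,T_0]$ and $w$, $r$ are Borel mappings from $\R^\infty\times(0,T_0)$
to $\R^N$. Let $\psi$ be a function on $\R^N$ and let $G\ge0$ be a Borel function
on $\R^\infty\times(0,T_0)$. Suppose that for every open ball $U\subset\R^N$ there
is $f\in\mathcal{C}_{N,t}$ such that $|f|\le1/2$, $f(\cdot,t)=\psi$ and
$$
\partial_sf+L_{a,b}f=0,\quad |r|\,|\nabla f|\le G
\qquad\hbox{whenever $P_Nx\in U$, $0<s<t$.}
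$$
Then
$$
\Phi_t(\psi)\le\int\Bigl(\frac14|w|^2+2G\Bigr)\,d(\mu^++\mu^-).
$$
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Let $\chi(x)=\chi_1(x/R)$, where
$R\ge1$, $\chi_1\in C_0^\infty(\R^N)$, $0\le\chi_1\le1$ and $\chi_1(0)=1$. Take $f$
for a ball $U$ containing the support of $\chi$, and let $v$ be either of the
functions $\log(1\pm f)$. Then $|v|\le1$, $|\nabla v|\le2|\nabla f|$, and
$\partial_sv+L_{a,b}v=-|\sigma_N\nabla v|^2$ in $U$. With $p=\chi\sigma_N\nabla v$,
the product rule and the inequality $\langle z,p\rangle-|p|^2\le|z|^2/4$ give
\begin{align*}
(\partial_s+L)(\chi^2v)
&=\langle\chi w+4\sigma_N\nabla\chi,\,p\rangle-|p|^2
+\chi^2\langle r,\nabla v\rangle+vL(\chi^2)\\
&\le\frac14|\chi w+4\sigma_N\nabla\chi|^2+2G+|L(\chi^2)|=:H_R .
\end{align*}
Apply Lemma~\ref{test} to $\mu^+$ with $F=\chi^2\log(1+f)$ and to $\mu^-$ with
$F=\chi^2\log(1-f)$, and add the results. The initial terms sum to
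$\int\chi^2\log(1-f(x,0)^2)\,d\nu\le0$. Therefore
$$
\int\chi^2\log(1+\psi)\,d\mu_t^++\int\chi^2\log(1-\psi)\,d\mu_t^-
\le\int H_R\,d(\mu^++\mu^-).
$$
This inequality does not contain $f$. Since $|\sigma_N\nabla\chi|\le C/R$ and
$|L(\chi^2)|\le C(1+|B_N|)/R$ with $C$ independent of $R$, the assertion follows by
dominated convergence as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th1}}]
Let $\mu^\pm\in\mathcal{P}_\nu$, let $t$, $d$, $\psi$ be as in (\ref{goal}), and let
$\varepsilon>0$. Take $N$ and $b$ from condition (B) for $(\mu^++\mu^-)/2$. Given a
ball $U$, let $f$ be the solution from (K1) with $c=\zeta b$, where
$\zeta\in C_0^\infty(\R^N)$ equals $1$ on $U$. Lemma~\ref{key} with
$w=A_N^{-1/2}(B_N-b)$, $r=0$ and $G=0$ yields $\Phi_t(\psi)\le\varepsilon/2$. This
proves~(\ref{goal}).
\end{proof}

We turn to diffusion matrices that may be degenerate or zero. Here the assumptions
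of \cite{BDRS} are as follows.

\vskip .05in

(${\rm A}'$) The entries of each $\sigma_N$ belong to $C^\infty(\R^N\times[0,T_0])$.

\vskip .05in

Let $\mathbb{P}_\nu$ be a convex set of probability solutions to (\ref{cp}), each
element $\mu$ of which satisfies the following condition.

\vskip .05in

(${\rm B}'$) Given $\varepsilon>0$ and $d\in\mathbb{N}$, one can find $N\ge d$, a
$C^\infty$-mapping $b\colon\R^N\times[0,T_0]\to\R^N$, functions $\theta$ and
$V\ge1$ on $\R^N$ with $V\in C^2(\R^N)$, and numbers $C_0\ge0$, $\delta>0$ such that

\vskip .05in

(i) $\displaystyle\int|B_N-b|\sqrt V\,e^{C_0(T_0-s)/2}\,\mu_s(dx)\,ds<\varepsilon$;

\vskip .05in

(ii) on $\R^N\times[0,T_0]$ one has $\langle\partial_hb,h\rangle\le\theta|h|^2$ for
all $h\in\R^N$ and $L_{a,b}V\le(C_0-\Lambda)V$, where
$$
\Lambda=4\sum_{k\le N}\|\partial_{x_k}\sigma_N\|^2+2\theta
+\frac{\delta|b|^2}{1+|x|^2}.
$$

\begin{theorem}[{\cite[Theorem~2.5]{BDRS}}]\label{th2}
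Under condition {\rm(${\rm A}'$)}, any two elements of $\mathbb{P}_\nu$ coincide.
\end{theorem}

To apply Lemma~\ref{key}, we need solutions in balls with a gradient bound that
does not depend on the ball.

\begin{lemma}\label{grad}
Assume {\rm(${\rm A}'$)} and {\rm(${\rm B}'$)(ii)}, and put $C_1=C_0+1$. For every
$t\in(0,T_0)$, bounded $\psi\in C_b^\infty(\R^N)$ and ball $U\subset\R^N$ there is
$f\in\mathcal{C}_{N,t}$ such that $\partial_sf+L_{a,b}f=0$ on $U\times(0,t)$,
$f(\cdot,t)=\psi$, $|f|\le\sup|\psi|$ and
$$
|\nabla f(x,s)|\le e^{C_1(t-s)/2}\sqrt{V(x)}\,\sup|\nabla\psi| .
$$
\end{lemma}

\begin{proof}
Let $\zeta(x)=\eta\bigl(n^{-1}\log(1+|x|^2)\bigr)$, where $\eta\in C_0^\infty(\R)$,
$0\le\eta\le1$ and $\eta=1$ on $[0,1]$. Then
$(1+|x|^2)|\nabla\zeta|^2\le4n^{-2}\sup|\eta'|^2$. As ${\rm tr}\,A_N$ is bounded, we
can fix $n$ so large that $\zeta=1$ on $U$ and
$$
4|\nabla\zeta|^2\bigl(\delta^{-1}(1+|x|^2)+{\rm tr}\,A_N\bigr)\le1 .
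$$
Take $X$, $Y$ and $f$ from (K2) with $S=\zeta\sigma_N$, $c=\zeta^2b$ and $|h|=1$.
The generator of $X$ is $\zeta^2L_{a,b}$, so only the gradient bound remains to be
proved. For every unit vector $e$ we have
\begin{align*}
2\langle\partial_ec,e\rangle
&\le2\zeta^2\theta+4\zeta|\nabla\zeta|\,|b|
\le\zeta^2\Bigl(2\theta+\frac{\delta|b|^2}{1+|x|^2}\Bigr)
+4\delta^{-1}(1+|x|^2)|\nabla\zeta|^2,\\
2\|\partial_eS\|^2
&\le4\zeta^2\sum_{k\le N}\|\partial_{x_k}\sigma_N\|^2
+4|\nabla\zeta|^2\,{\rm tr}\,A_N .
\end{align*}
Adding these inequalities and using (${\rm B}'$)(ii), we obtain
\begin{equation}\label{q}
2\langle\partial_ec,e\rangle+2\|\partial_eS\|^2\le\zeta^2\Lambda+1
\le q:=C_1-\zeta^2\,\frac{L_{a,b}V}{V}.
\end{equation}
The function $q$ is bounded and continuous. Put
$Z_\tau=\exp\int_s^\tau q(X_u,u)\,du$. By It\^o's formula, the process
$|Y_\tau|^2/Z_\tau$ has nonpositive drift because of (\ref{q}), and the process
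$e^{-C_1(\tau-s)}Z_\tau V(X_\tau)$ has zero drift by the definition of $q$. Both
processes are nonnegative, hence they are supermartingales. Since $V\ge1$, it
follows that
$$
(\E|Y_t|)^2\le\E\bigl(|Y_t|^2/Z_t\bigr)\,\E\bigl(Z_tV(X_t)\bigr)
\le e^{C_1(t-s)}V(x).
$$
It remains to recall that $|\partial_hf(x,s)|\le\sup|\nabla\psi|\;\E|Y_t|$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th2}}]
Let $\mu^\pm\in\mathbb{P}_\nu$, let $t$, $d$, $\psi$ be as in (\ref{goal}), and let
$\varepsilon>0$. Apply condition (${\rm B}'$) to $(\mu^++\mu^-)/2$ and put
$K=e^{T_0/2}\sup|\nabla\psi|$. By Lemma~\ref{grad}, the hypotheses of
Lemma~\ref{key} hold with
$$
w=0,\qquad r=B_N-b,\qquad G=K|r|\sqrt V\,e^{C_0(T_0-s)/2}.
$$
Hence $\Phi_t(\psi)\le4K\varepsilon$. As $K$ does not depend on $\varepsilon$, this
proves~(\ref{goal}).
\end{proof}

\begin{remark}\rm
(i) In \cite{BDRS} it is also assumed that $B^k\in L^2(\mu)$ for all $k$ in
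Theorem~\ref{th1} and that $\sqrt V\in L^1(\mu)$ in Theorem~\ref{th2}. We have
omitted these two requirements, since the proofs do not use them.

(ii) Lemma~\ref{key} allows both kinds of error at once. Theorem~\ref{th2} and its
proof remain valid, with the bound $\Phi_t(\psi)\le(4K+1/2)\varepsilon$, if
(${\rm B}'$)(i) is weakened to the requirement that $B_N-b=\sigma_Nw+r$ for some
Borel mappings $w$ and $r$ with
$$
\int\Bigl(|w|^2+|r|\sqrt V\,e^{C_0(T_0-s)/2}\Bigr)\,\mu_s(dx)\,ds<\varepsilon .
$$
Thus the part of the error that lies in the range of the noise may be measured
without the weight $\sqrt V$.
\end{remark}

\end{document}
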